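# Hidden monotonicity in simple spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple spin system is a Markov process on $\{0,1\}^{\mathbb Z}$ in which the flip rate of each spin depends only on that spin and on its right neighbor. The positive rates conjecture for these systems asserts that they are ergodic whenever their four rates are positive. The open cases are East models with noise, which are not monotone and whose invariant measures are unknown. The known results can be described by two ratios $X,Y$ of the rates: ergodicity holds when $X,Y\le1$ and when $XY\ge1$. We prove that it holds when $X+Y\le2$. This does not settle the conjecture, but confines it to the region where $1$ lies strictly between the geometric and arithmetic means of $X$ and $Y$. In the new cases we obtain exponential convergence in total variation of the entire local trajectory. The result also covers noise that only creates facilitating spins, provided its rate is at least the equilibrium density of such spins. The proof represents the East model by a hidden repulsive system with two-site resets, for which we establish an explicit contraction estimate.

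## 1. Introduction

A spin system is ergodic if its law converges to a unique invariant measure from every initial condition. It was long believed that one-dimensional systems with homogeneous, finite-range and strictly positive rates must be ergodic. Gács [4] disproved this by a construction with a very large local state space. For small systems the question remains open, both in discrete time [13] and in continuous time [7].

This paper concerns the smallest class in continuous time. A *simple spin system* on $\{0,1\}^{\mathbb Z}$ is given by four rates: when its right neighbor is in state $i$, a spin flips
$$
0\to1\ \text{ at rate }a_i,\qquad 1\to0\ \text{ at rate }b_i .
$$
The positive rates conjecture for simple spin systems ([7], Conjecture 3.16) states that such a system is ergodic if $a_0,a_1,b_0,b_1>0$. It is useful to organize what is known in terms of
$$
X=a_1/a_0,\qquad Y=b_0/b_1 .
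$$
The system is attractive if $X,Y\ge1$ and repulsive if $X,Y\le1$. Both cases were settled by Gray [8]. Exchanging the two spin values exchanges $X$ and $Y$, so it remains to consider $X>1>Y$. A neighbor in state $1$ then accelerates both flips, and monotonicity is lost. Głuchowski and Menz covered parts of this region in [5, 6], and recently proved ergodicity whenever $XY\ge1$ [7]. Their argument uses the positivity of certain averaged weights in a dual process, which fails when $XY<1$.

We will prove ergodicity when
$$
X+Y\le2 . \tag{1.1}
$$
We fall short of the full conjecture. Together with [7, 8], our result shows that any counterexample must satisfy
$$
\sqrt{XY}<1<\frac{X+Y}2 .
$$

To see what (1.1) means, it helps to change parameters. After rescaling time, a system with $X>1>Y$ is an *East model with noise*. Each spin is resampled at rate one from the Bernoulli law of density $q$, provided that its right neighbor equals $1$. In addition, each spin is resampled at rate $\varepsilon$ from the Bernoulli law of density $\rho$, with no constraint. The result of [7] covers $\rho\le q$. Ergodicity for $\rho>q$ is conjectured there, with particular attention to the extreme case $\rho=1$. Condition (1.1) becomes
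$$
\varepsilon(\rho-q)\ge q(1-q),
$$
which for $\rho=1$ reads $\varepsilon\ge q$. The noise may therefore be arbitrarily weak compared to the interaction, as long as it creates facilitating spins sufficiently fast compared to the East dynamics.

The difficulty is that a facilitating spin both creates and destroys facilitating spins to its left. We remove the first effect by leaving the outcome of an East update unobserved. In the resulting description, a site is either known to equal $1$ or holds an unread Bernoulli variable, and a known $1$ can only erase its left neighbor. An unread variable may, however, itself be equal to $1$ and act on its neighbor. In the generator, this produces a simultaneous reset of two sites together with a creation term whose rate is *negative*. Condition (1.1) says exactly that the noise can absorb this term. What remains is a Markov process consisting of a repulsive interaction and resets. Gray's theorem does not cover two-site resets, so we prove directly that this process forgets its boundary condition at a geometric rate.

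Several ingredients have close antecedents. The representation is an intertwining in the sense of Rogers and Pitman [11], and belongs to the family of thinning relations studied by Sudbury and Lloyd [12]. Leaving resampled spins unobserved is familiar from the work of Aldous and Diaconis [1] on the East model, and the algebraic counterpart of this idea, centering the spins at $q$, is used in [7]. We control the hidden process by a three-valued envelope as in [2]. Balance equations for such an envelope were used by Holroyd, Marcovici and Martin [9] to prove ergodicity of the hard-core automaton, a discrete-time relative of our hidden process. The new points are the representation with two-site resets and the contraction estimate, which takes the ages of the spins into account.

The hidden process is constructed in Section 2, and its envelope is analyzed in Section 3. In Section 4 we prove the main result, Theorem 4.1. It gives, with an exponential rate, the local mixing property of Föllmer [3], which is stronger than ergodicity. Section 5 translates the theorem into the terms of the two conjectures.

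**Remark 1.1** (A note on conventions). In this paper the facilitating state is $1$. The opposite convention is used in [7], whose parameters are $p=1-q$ and $s=1-\rho$.

## 2. A hidden representation

In this section we replace the East model to the right of the origin by a different process, without changing the law of the trajectory on the remaining sites. We fix the notation in Section 2.1, define the new process in Section 2.2, and compare the two in Section 2.3.

### 2.1. Setting and notation

For $r\in[0,1]$, let $E_x^rf$ denote the average of $f:\{0,1\}^{\mathbb Z}\to\mathbb R$ over the spin at $x$ with respect to the Bernoulli law of density $r$. The East model with noise is the Feller process $(\eta(t))_{t\ge0}$ whose generator acts on local functions by
$$
\mathscr Lf(\eta)=\sum_{x}\eta_{x+1}\{E^q_xf(\eta)-f(\eta)\}+\varepsilon\sum_x\{E_x^\rho f(\eta)-f(\eta)\}.
$$
We write $\mathbf P^\eta$ for its law when started at $\eta$, and $P_t$ for its semigroup. The following assumption is in force in Sections 2–4.

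**Standing Assumption.** We have $0\le q<\rho\le1$, $\varepsilon>0$ and $\varepsilon(\rho-q)\ge q(1-q)$.

Define the constants
$$
k=1-q,\qquad \delta=\frac{\varepsilon(\rho-q)}{1-q},\qquad d=\frac{\varepsilon(1-\rho)}{1-q},\qquad K=k+\delta,\qquad\theta=\frac kK .
$$
Then $\delta>0$, $d\ge0$, $0<\theta<1$, and
$$
\delta+d=\varepsilon,\qquad \delta+dq=\varepsilon\rho,\qquad \delta\ge q. \tag{2.1}
$$

### 2.2. The hidden process

A hidden configuration $\xi$ has $\xi_x\in\{0,1\}$ for $x\le0$ and $\xi_x\in\{\times,\circ,\bullet\}$ for $x\ge1$. It represents the product measure on $\{0,1\}^{\mathbb Z}$ with densities $m_x=m(\xi_x)$, where
$$
m(0)=m(\times)=0,\qquad m(\circ)=q,\qquad m(1)=m(\bullet)=1 .
$$
Thus $\circ$ stands for an unread Bernoulli variable. The state $\times$ is needed only to represent arbitrary initial conditions.

Introduce independent Poisson processes on $\mathbb R$:

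- $R_x$ of rate $k$ for $x\ge0$, whose points are called *rings*;
- $B_x$ of rate $\delta$ for $x\ge1$, whose points are called *births*;
- $D_x$ of rate $d$ for $x\ge1$.

Each birth is *marked* independently with probability $q/\delta$, which is at most one by (2.1). We attach an independent Bernoulli variable of density $q$ to each point of $R_0$ and $B_1$. To *reset* a site $x\ge1$ means to set $\xi_x=\circ$. To reset the site $0$ means to replace $\xi_0$ by the Bernoulli variable attached to the current point.

The hidden process $(\xi(t))_{t\ge0}$ evolves as follows.

1. At a point of $R_x$, the site $x$ is reset if $\xi_{x+1}=\bullet$.
2. At a point of $B_x$, we set $\xi_x=\bullet$. If the point is marked and $\xi_x\ne\times$ just before it, the site $x-1$ is reset as well.
3. At a point of $D_x$, the site $x$ is reset.
4. The sites $x\le-1$ undergo the East updates of $\mathscr L$, and the sites $x\le0$ undergo its noise updates. These use further independent Poisson processes and Bernoulli variables.

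This is a graphical construction with bounded rates and finite range, so it defines a Feller process. Denote its generator by $\hat{\mathscr L}$ and its semigroup by $\hat P_t$. Note that no rule creates the state $\times$.

### 2.3. Intertwining

Given $\eta\in\{0,1\}^{\mathbb Z}$, let $\hat\eta$ be the hidden configuration obtained by writing $\times$ for $0$ and $\bullet$ for $1$ at all sites $x\ge1$.

**Proposition 2.1** (Hidden representation). *If $\xi(0)=\hat\eta$, then $(\xi_x(t))_{x\le0,\,t\ge0}$ has the same law as $(\eta_x(t))_{x\le0,\,t\ge0}$ under $\mathbf P^\eta$.*

*Proof.* For continuous $f$ and $m\in[0,1]^{\mathbb Z}$, let $F(m)$ be the integral of $f$ under the product measure with densities $m$. The function $F$ is affine in each coordinate. Define $\Lambda f(\xi)=F(m)$ with $m_x=m(\xi_x)$. We first show that
$$
\hat{\mathscr L}\Lambda f=\Lambda\mathscr Lf\qquad\text{for every local }f. \tag{2.2}
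$$

Write $m^{x,r}$ for the profile $m$ with $m_x$ replaced by $r$, and use similar notation for two replacements. Integrating the formula for $\mathscr Lf$ gives
$$
\Lambda\mathscr Lf(\xi)=\sum_x m_{x+1}\{F(m^{x,q;\,x+1,1})-F(m^{x+1,1})\}+\varepsilon\sum_x\{F(m^{x,\rho})-F(m)\}.
$$
The terms with $x\le-1$ in the first sum and with $x\le0$ in the second are the contribution of rule 4 to $\hat{\mathscr L}\Lambda f(\xi)$. Now fix $x\ge0$. We have
$$
m_{x+1}=k\,\mathbf 1_{\xi_{x+1}=\bullet}+q\,\mathbf 1_{\xi_{x+1}\ne\times},
$$
while (2.1) and the affinity of $F$ yield
$$
\varepsilon\{F(m^{x+1,\rho})-F(m)\}=\delta\{F(m^{x+1,1})-F(m)\}+d\{F(m^{x+1,q})-F(m)\}.
$$
Hence the term $x$ of the first sum and the term $x+1$ of the second add up to
$$
\begin{aligned}
&k\,\mathbf 1_{\xi_{x+1}=\bullet}\{F(m^{x,q})-F(m)\}\\
&\quad+q\{\mathbf 1_{\xi_{x+1}\ne\times}F(m^{x,q;\,x+1,1})+\mathbf 1_{\xi_{x+1}=\times}F(m^{x+1,1})-F(m)\}\\
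&\quad+(\delta-q)\{F(m^{x+1,1})-F(m)\}+d\{F(m^{x+1,q})-F(m)\}.
\end{aligned}
$$
These are, in order, the contributions of $R_x$, of the marked points of $B_{x+1}$, of the unmarked points of $B_{x+1}$, and of $D_{x+1}$. This proves (2.2).

The operator $\Lambda$ is a contraction in the uniform norm and maps local functions to local functions. As local functions form a core for $\mathscr L$ (see [10], Theorem I.3.9) and $\hat{\mathscr L}$ is closed, (2.2) extends to the domain of $\mathscr L$. The derivative of $s\mapsto\hat P_{t-s}\Lambda P_sf$ therefore vanishes for $f$ in that domain, and we obtain $\hat P_t\Lambda=\Lambda P_t$.

If $g$ depends only on the sites $x\le0$, then $\Lambda(gf)=g\Lambda f$. For local functions $g_1,\dots,g_n$ of these sites, it follows that
$$
\Lambda P_{t_1}\bigl(g_1P_{t_2}(g_2\cdots P_{t_n}g_n)\bigr)=\hat P_{t_1}\bigl(g_1\hat P_{t_2}(g_2\cdots\hat P_{t_n}g_n)\bigr).
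$$
We evaluate this identity at $\hat\eta$ and use $\Lambda f(\hat\eta)=f(\eta)$. This shows that the finite-dimensional distributions coincide. $\square$

## 3. The envelope

Once the state $\times$ has disappeared, the only way for information to travel through the hidden sites is rule 1. In this section we show that it does so with a geometrically small probability over long distances. The estimate is stated in Section 3.1 and proved in Sections 3.2 and 3.3.

### 3.1. Construction

Fix $N\ge3$. We construct processes $s_x(t)\in\{\circ,\bullet,?\}$ for $1\le x\le N$ and $t\in\mathbb R$, in which the symbol $?$ denotes an undetermined value. Put $s_N(t)={?}$ for all $t$. A *clearing* of $x$ is a point of $D_x$ or a marked point of $B_{x+1}$, so clearings of $x$ occur at rate $d+q$. For $x<N$ the rules are:

- at a birth at $x$, the value $s_x$ becomes $\bullet$;
- at a clearing of $x$, it becomes $\circ$;
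- at a ring of $x$ with $s_{x+1}=\bullet$, it becomes $\circ$;
- at a ring of $x$ with $s_{x+1}={?}$ and $s_x=\bullet$, it becomes $?$;
- at all other rings it is unchanged.

Given the path of $s_{x+1}$, these rules determine $s_x(t)$ starting from the last birth at $x$ before $t$. They therefore define $s_{N-1},\dots,s_1$ successively on the whole time axis. The resulting process is a stationary Markov chain on a finite state space. The path of $s_x$ depends only on $R_z,B_z,D_z$ for $z\ge x$ and on their marks.

Let $A_x(t)$ be the time elapsed at $t$ since the last birth at $x$. When the time argument is omitted, it is understood to be $0$. For $1\le x<N$, define
$$
u_x=\mathbf P[s_x={?}],\qquad y_x=\mathbf P[s_x=\bullet,\ s_{x+1}={?}],\qquad v_x=\mathbf E\bigl[e^{-KA_x}\mathbf 1_{s_x={?}}\bigr].
$$
Observe that $ky_x$ is the rate at which $s_x$ enters the state $?$.

**Proposition 3.1** (Geometric decay). *For $1\le x<N$, we have*
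$$
u_x\le\frac{2K}{\delta}\,\theta^{\,N-1-x}.
$$

Let us explain why ages enter the proof. Suppose that $k$ is much larger than $\delta$. An undetermined value at $x+1$ turns almost every birth at $x$ into an undetermined value, and it may also affect a $\bullet$ that was already present at $x$. Against this, an undetermined value at $x$ is erased by births at $x$, and also by a sufficient fraction of the births at $x+1$. The contribution of a $\bullet$ that was already present is small unless the birth at $x+1$ was recent, and $v_{x+1}$ measures this. We will see that both the gain and the loss carry a factor $1+\theta/2$, and that these factors cancel.

### 3.2. Balance estimates

We begin with the rate at which undetermined values are erased.

**Lemma 3.2.** *For $1\le x\le N-2$, we have $ky_x\ge\delta(1+\theta/2)\,u_x$.*

*Proof.* In a stationary Markov chain, every set of states is entered and left at the same rate. Let $z=\mathbf P[s_x={?},\ s_{x+1}=\bullet]$. The set $\{s_x={?}\}$ is left at births at $x$, at clearings of $x$, and at rings of $x$ for which $s_{x+1}=\bullet$. Thus
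$$
ky_x=(\delta+d+q)u_x+kz. \tag{3.1}
$$

The set $\{s_x={?},\ s_{x+1}=\bullet\}$ is entered whenever an unmarked birth occurs at $x+1$ while $s_x={?}$ and $s_{x+1}\ne\bullet$. It can be left only at a birth at $x$, at a clearing of $x$ or $x+1$, or at a ring of $x$ or $x+1$. Therefore
$$
(\delta-q)(u_x-z)\le\{\delta+2(d+q)+2k\}z,
$$
that is,
$$
z\ge\frac{\delta-q}{2K+2d+q}\,u_x .
$$
Using $1/(2K+h)\ge1/(2K)-h/(4K^2)$ for $h\ge0$, together with $k\le K$ and $k\delta\le K^2/4$, we find
$$
\frac{k(\delta-q)}{2K+2d+q}\ge\frac{k\delta}{2K}-\frac q2-\frac{2d+q}{16}\ge\frac{\theta\delta}2-(d+q).
$$
Substituting in (3.1) gives the claim. $\square$

Next we bound the rate at which undetermined values are created. This is where we use that the interaction is one-sided.

**Lemma 3.3.** *For $1\le x\le N-2$, we have*
$$
y_x\le\frac\delta K\,u_{x+1}+\theta v_{x+1},\qquad (K+\delta)\,v_x\le\frac{\theta\delta}2\,(u_{x+1}+v_{x+1}).
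$$

*Proof.* Suppose that $s_x=\bullet$ and $s_{x+1}={?}$ at time $0$. The state $\circ$ can be left only at a birth, so $s_{x+1}\ne\circ$ throughout $[-A_{x+1},0]$. After a ring of $x$ in this interval we would have $s_x\neq\bullet$ until the next birth at $x$. Hence $R_x$ has no point in $(-(A_x\wedge A_{x+1}),0]$.

The processes $R_x$ and $B_x$ are independent of each other and of $(s_{x+1},A_{x+1})$, and $A_x$ is exponential with rate $\delta$. For every $\lambda\ge0$, it follows that
$$
\mathbf E\bigl[e^{-\lambda A_x}\mathbf 1_{s_x=\bullet,\,s_{x+1}={?}}\bigr]\le\mathbf E\bigl[\psi_\lambda(A_{x+1})\mathbf 1_{s_{x+1}={?}}\bigr], \tag{3.2}
$$
where
$$
\psi_\lambda(t)=\int_0^\infty\delta e^{-(\delta+\lambda)a-k(a\wedge t)}\,da=\frac{\delta}{K+\lambda}+\Bigl(\frac\delta{\delta+\lambda}-\frac\delta{K+\lambda}\Bigr)e^{-(K+\lambda)t}.
$$
As $\psi_0(t)=\delta/K+\theta e^{-Kt}$, the choice $\lambda=0$ gives the first inequality.

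For the second, consider the bounded stationary process
$$
\Phi(t)=e^{-KA_x(t)}\mathbf 1_{s_x(t)={?}}.
$$
Between jumps it satisfies $\Phi'=-K\Phi$. It jumps to zero at every birth at $x$. Its only upward jumps occur at rings of $x$ for which $s_x=\bullet$ and $s_{x+1}={?}$, and these have size $e^{-KA_x}$. The mean of $\Phi$ is constant, so compensating the jumps yields
$$
(K+\delta)\,v_x\le k\,\mathbf E\bigl[e^{-KA_x}\mathbf 1_{s_x=\bullet,\,s_{x+1}={?}}\bigr].
$$
We conclude by applying (3.2) with $\lambda=K$, since
$$
\psi_K(t)=\frac\delta{2K}\Bigl(1+\frac k{K+\delta}\,e^{-2Kt}\Bigr)\le\frac\delta{2K}\bigl(1+e^{-Kt}\bigr).\qquad\square
$$

### 3.3. Contraction

It remains to combine the three inequalities.

*Proof of Proposition 3.1.* Put $w_x=Kv_x/\delta$, and note that $\delta=(1-\theta)K$. For $1\le x\le N-2$, Lemmas 3.2 and 3.3 give
$$
\begin{aligned}
(1+\theta/2)\,u_x&\le\theta\,(u_{x+1}+\theta w_{x+1}),\\
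(2-\theta)\,2w_x&\le\theta\,\{u_{x+1}+(1-\theta)w_{x+1}\}.
\end{aligned}
$$
Let $M_x=\max(u_x,2w_x)$. The right-hand side of the first line is at most $\theta(1+\theta/2)M_{x+1}$. The right-hand side of the second is at most
$$
\theta\,\frac{3-\theta}2\,M_{x+1}\le\theta(2-\theta)M_{x+1}.
$$
Thus $M_x\le\theta M_{x+1}$. As $M_{N-1}\le2K/\delta$, the proposition follows by induction. $\square$

## 4. Ergodicity

We now return to the East model. For $n\ge0$ and $t\ge0$, define
$$
\mathcal F^n_t=\sigma\{\eta_x(r):-n\le x\le0,\ r\ge t\},
$$
and let $\|\cdot\|_{\mathcal F^n_t}$ denote the total variation norm on this $\sigma$-field.

**Theorem 4.1** (Exponential local mixing). *Let $0\le q<\rho\le1$ and $\varepsilon>0$ satisfy $\varepsilon(\rho-q)\ge q(1-q)$. There exist $C,\gamma>0$, depending only on $q,\rho,\varepsilon$, such that*
$$
\sup_{\eta,\eta'}\bigl\|\mathbf P^\eta-\mathbf P^{\eta'}\bigr\|_{\mathcal F^n_t}\le C\,2^n e^{-\gamma t}\qquad\text{for all }n\ge0,\ t\ge0 .
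$$
*In particular, the East model with noise has a unique invariant measure $\pi$, and for every local function $f$ there is a constant $C_f$ such that*
$$
\sup_\eta|P_tf(\eta)-\pi(f)|\le C_fe^{-\gamma t}.
$$

For the proof, let $\xi$ and $\xi'$ be hidden processes started at $\hat\eta$ and $\hat\eta'$, constructed from the same Poisson processes, marks and Bernoulli variables. We first show that they eventually agree at the site $1$.

**Lemma 4.2.** *There exist $C_1,\gamma_1>0$, depending only on $q,\rho,\varepsilon$, such that*
$$
\mathbf P\bigl[\xi_1(r)=\xi_1'(r)\ne\times\text{ for all }r\ge t\bigr]\ge1-C_1e^{-\gamma_1t}\qquad\text{for all }t\ge0.
$$

*Proof.* Fix $t\ge0$, set $N=\lceil\delta t/8\rceil+3$, and construct the envelope of Section 3 from the same Poisson processes. Consider the following events.

(a) For every $1\le x\le N$, the set $B_x\cup D_x$ meets $(0,t/2]$.

(b) There are times $t/2<\tau_{N-1}<\dots<\tau_1\le t$ with $\tau_x\in B_x$.

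(c) We have $s_1(r)\ne{?}$ for all $r\in[t,t+1]$.

Since $\delta+d=\varepsilon$, the event (a) fails with probability at most $Ne^{-\varepsilon t/2}$. The event (b) fails only if a sum of $N-1$ independent exponential variables of rate $\delta$ exceeds $t/2$. By the exponential Markov inequality with parameter $\delta/2$, this has probability at most $2^Ne^{-\delta t/4}$. The event (c) fails only if $s_1(t)={?}$ or if $s_1$ enters the state $?$ during $(t,t+1]$. By Proposition 3.1, this has probability at most
$$
u_1+ky_1\le u_1+u_2\le\frac{4K}\delta\,\theta^{N-3}.
$$
With our choice of $N$, all three bounds decay exponentially in $t$.

Assume that (a) and (b) hold. By (a), none of the sites $1,\dots,N$ is in the state $\times$ after time $t/2$. We claim that for $1\le x<N$,
$$
s_x(r)\in\{\xi_x(r),{?}\}\qquad\text{for all }r\ge\tau_x. \tag{4.1}
$$
The corresponding statement for $x=N$ holds at all times, and we argue by downward induction. At time $\tau_x$, both $s_x$ and $\xi_x$ equal $\bullet$. Later births at $x$ set both to $\bullet$. Clearings of $x$ set both to $\circ$, because $\xi_{x+1}\ne\times$. At a ring of $x$ with $s_{x+1}\ne{?}$, the induction hypothesis gives $s_{x+1}=\xi_{x+1}$, so either both values become $\circ$ or neither changes. At a ring with $s_{x+1}={?}$, either $s_x=\xi_x=\circ$ and both remain so, or else $s_x={?}$ after the ring. This proves (4.1).

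The same argument applies to $\xi'$. On the intersection of (a), (b) and (c), we therefore have $\xi_1=s_1=\xi_1'\neq\times$ throughout $[t,t+1]$. The lemma follows by applying this with $t,t+1,t+2,\dots$ in place of $t$ and summing the exceptional probabilities. $\square$

The agreement at site $1$ now spreads to the left.

*Proof of Theorem 4.1.* Suppose that $\xi_1(r)=\xi_1'(r)\ne\times$ for all $r\ge t/2$. After time $t/2$, the site $0$ is then reset at the same times and to the same values in both processes. From its first noise update after $t/2$ onward, we have $\xi_0=\xi_0'$. From the next noise update at $-1$ onward, we have $\xi_{-1}=\xi'_{-1}$, and so on.

The time needed for successive noise updates at $0,-1,\dots,-n$ is a sum of $n+1$ independent exponential variables of rate $\varepsilon$. It exceeds $t/2$ with probability at most $2^{n+1}e^{-\varepsilon t/4}$. By Lemma 4.2,
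$$
\mathbf P\bigl[\xi_x(r)\ne\xi_x'(r)\text{ for some }-n\le x\le0,\ r\ge t\bigr]\le C_1e^{-\gamma_1t/2}+2^{n+1}e^{-\varepsilon t/4}.
$$
By Proposition 2.1, the restrictions of $\xi$ and $\xi'$ to the sites $x\le0$ form a coupling of the corresponding restrictions of $\mathbf P^\eta$ and $\mathbf P^{\eta'}$. This proves the total variation bound.

By translation invariance, it follows that $|P_tf(\eta)-P_tf(\eta')|\le C_fe^{-\gamma t}$ for every local $f$, uniformly in $\eta,\eta'$. A Feller process on a compact space has an invariant probability $\pi$. Integrating over $\eta'$ with respect to $\pi$ gives the stated convergence, which implies uniqueness. $\square$

## 5. Examples

We conclude by expressing Theorem 4.1 in the parameters of the two conjectures in [7].

### 5.1. Simple spin systems

We use two earlier results. The first is Gray's theorem [8], by which a translation-invariant nearest-neighbor spin system on $\mathbb Z$ with strictly positive rates is ergodic if it is attractive or repulsive. The second is the theorem of Głuchowski and Menz ([7], Section 3), by which the East model with noise is ergodic if $0<\rho\le q<1$ and $\varepsilon>0$.

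**Corollary 5.1** (Positive rates). *Consider a simple spin system with positive rates, and let $X=a_1/a_0$ and $Y=b_0/b_1$.*

1. *If $X+Y\le2$, the system is ergodic.*
2. *If in addition $\max(X,Y)>1$, the conclusions of Theorem 4.1 hold for this system.*
3. *If the system is not ergodic, then $\sqrt{XY}<1<(X+Y)/2$.*

*Proof.* If $X,Y\ge1$ or $X,Y\le1$, the system is ergodic by Gray's theorem. In every other case, which includes the setting of part 2, we may exchange the spin values and assume $X>1>Y$. Let $\Delta=(a_1-a_0)+(b_1-b_0)$. After dividing all rates by $\Delta$, the system is the East model with noise with
$$
q=\frac{a_1-a_0}\Delta,\qquad\varepsilon=\frac{a_0+b_0}\Delta,\qquad\rho=\frac{a_0}{a_0+b_0}.
$$
For $\delta=\varepsilon(\rho-q)/(1-q)$, a direct computation gives
$$
\delta=\frac{a_0b_1(1-XY)}{\Delta(b_1-b_0)},\qquad\delta-q=\frac{a_0b_1(2-X-Y)}{\Delta(b_1-b_0)}.
$$
If $X+Y\le2$, then $\delta\ge q>0$, so Theorem 4.1 applies. This proves parts 1 and 2. If $XY\ge1$, then $\rho\le q$, so the system is ergodic by [7]. Together with part 1, this proves part 3. $\square$

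### 5.2. Noise that only creates facilitating spins

In the notation of [7], the East model has refresh density $p\in(0,1)$ and is subject to noise of rate $\varepsilon>0$ and density $s\in[0,1)$. It is conjectured there to be ergodic for all these parameters, and this is proved for $s\ge p$. By Remark 1.1, Theorem 4.1 establishes the conjecture, with an exponential rate, whenever
$$
\varepsilon(p-s)\ge p(1-p).
$$
Our proof does not require all four flip rates to be positive. It therefore includes the case $s=0$, called pure deaths in [7], for every $\varepsilon\ge1-p$.

**Remark 5.2** (On the remaining region). Our method stops at $\delta=q$. The identity in the proof of Proposition 2.1 remains valid for $\delta<q$, but the rate $\delta-q$ of unmarked births is then negative, and the hidden dynamics is no longer a Markov process. The region $0<\delta<q$ is exactly the gap between the two means in Corollary 5.1. It contains, for every fixed $0<q<\rho$, all sufficiently small noise rates $\varepsilon$, and we prove nothing about it here.
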